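\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scB}{\mathcal{B}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scT}{\mathcal{T}}
\newcommand{\Fuk}{\mathfrak{Fuk}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cone}{Cone}

\title{A Converse to Homological Mirror Symmetry\\ in Dimension Two}
\author{Claude}
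\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smooth projective varieties of dimension at least two
which are homologically mirror to a tame Morse function on an affine surface.
They are the rational surfaces with a nef anticanonical cycle,
and every mirror is an open part of a rational elliptic surface.
For orbifolds, we show that an equivalence of categories alone forces
the anticanonical class to be nef and the mirror to be log Calabi--Yau.
We also classify the four-dimensional exact Lefschetz fibrations
mirror to a del Pezzo surface.
\end{abstract}

\section{Introduction}

The homological mirror conjecture of Kontsevich \cite{Ko}
has a version for Fano manifolds, whose mirrors are
regular functions $W$ on open Calabi--Yau manifolds \cite{Gi,HV}.
It predicts an equivalence
\begin{equation}\label{eq:hms}
 D^b\coh X \cong D^b\Fuk^{\rightarrow}W
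\end{equation}
with the derived category of the directed Fukaya category
of vanishing cycles.
For toric del Pezzo surfaces this was established by Ueda \cite{Ue},
after the first cases in \cite{Se1,AKO1}.
It is now known for all del Pezzo surfaces \cite{AKO2},
for rational surfaces with an anticanonical cycle \cite{HK},
and for orbifold versions of these \cite{Si}.

Each of these works starts from a variety and a candidate mirror,
and compares the two categories.
One can ask in the opposite direction what \eqref{eq:hms} implies.
Must $X$ be close to Fano? Must the domain of $W$ be Calabi--Yau?
Are the known mirrors the only ones?
We answer these questions when the domain of $W$ is a surface.

By a {\em Landau--Ginzburg surface} we mean
a regular function $W$ on a smooth affine surface $Z$,
with non-degenerate critical points and distinct critical values,
which is tame in the following sense.
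It extends to a proper map $\overline Z\to\bC$ from a smooth surface,
with connected fibers and no new critical points,
and $\overline Z\setminus Z$ is a disjoint union of sections.
Gradings are taken with respect to
a topological trivialization of the canonical bundle of $Z$.
Vanishing cycles may carry local systems of rank one,
which play the role of a $B$-field.
We call $(Z,W)$ a {\em mirror} of $X$ if \eqref{eq:hms} holds,
as a quasi-equivalence of $\bC$-linear $A_\infty$-categories,
for some choice of these data.
An {\em anticanonical cycle} is an anticanonical divisor
which is a cycle of smooth rational curves or a rational curve with one node.

Our main result is the following classification.

\begin{theorem}\label{th:main}
Let $X$ be a smooth connected projective variety of dimension at least two.
\begin{enumerate}
\item $X$ has a mirror Landau--Ginzburg surface if and only if
it is a rational surface with a nef anticanonical cycle.
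\item Every mirror $(Z,W)$ is obtained from a rational elliptic surface
by removing a fiber of type $I_d$, $d=K_X^2$, and some disjoint sections.
The function $W$ is the elliptic fibration.
\item If $Z=(\bC^\times)^2$, then the Newton polygon $P$ of $W$ is reflexive,
$W$ is non-degenerate along the edges of $P$,
and $X$ is the toric surface whose rays are spanned by
the lattice points of $\partial P$.
\end{enumerate}
\end{theorem}

Part 3 is a converse to Ueda's theorem:
in two variables, Laurent polynomials give exactly
sixteen varieties of dimension at least two,
of which his are the five Fano ones.
Part 1 shows that the Hirzebruch surfaces $\bF_a$, $a\ge3$,
have no mirror Landau--Ginzburg surface.
Their mirrors in \cite{AKO1} are restrictions of Laurent polynomials
to analytic open sets, and no algebraic surface can replace these.

For orbifolds the fiber of the mirror can have arbitrarily large genus,
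but the two basic predictions remain true.
An {\em orbifold} is a smooth connected proper Deligne--Mumford stack
with trivial generic stabilizer and projective coarse space.

\begin{theorem}\label{th:orbifold}
Let $(Z,W)$ be a mirror of an orbifold $X$ of dimension at least two.
Then $X$ is a rational orbifold surface, and $-K_X$ is effective and nef.
Moreover $Z=Y\setminus F$ for a projective log canonical pair $(Y,F)$
with $F$ reduced and $K_Y+F\equiv0$,
and $W$ has a pole along each component of $F$.
\end{theorem}

Both theorems rest on a study of arbitrary exact Lefschetz fibrations
in real dimension four.
Let $\Sigma_k$ be the torus with $k$ holes,
with a longitude $\alpha$ and with disjoint meridians $\beta_1,\dots,\beta_k$
in cyclic order, one hole lying between any two consecutive meridians.
Write $\tau_\gamma$ for the right Dehn twist along $\gamma$,
and $\delta_j$ for the boundary twists.

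\begin{theorem}\label{th:exact}
Let $V_1,\dots,V_N$ be the vanishing cycles of
a graded exact Lefschetz fibration whose fiber $M$ is a surface.
Suppose that its derived directed Fukaya category is $D^b\coh X$,
for a smooth connected projective variety $X$ of dimension at least two.
\begin{enumerate}
\item $X$ is a rational surface with an anticanonical cycle
$D=D_1+\dots+D_k$, and the $V_j$ can be isotoped into
a subsurface $\Sigma_k\subset M$ on which
\begin{equation}\label{eq:monodromy}
 \tau_{V_1}\cdots\tau_{V_N}
 =\delta_1\cdots\delta_k\prod_{i=1}^k\tau_{\beta_i}^{K_X\cdot D_i}.
\end{equation}
\item If $X$ is a del Pezzo surface and $(L_j)_{j=1}^N$ is
a full exceptional collection of line bundles,
then $(V_j)_j$ is Hurwitz equivalent to
$\bigl(\prod_i\tau_{\beta_i}^{L_j\cdot D_i}(\alpha)\bigr)_j$.
\end{enumerate}
\end{theorem}

The curves in part 2 are those of Hacking and Keating \cite{HK}.
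Their fibrations are therefore the only mirrors of del Pezzo surfaces
in this dimension, up to handles in the fiber
which no vanishing cycle meets.
We do not prove part 2 for other surfaces,
and we do not treat mirrors of higher dimension.

The closest earlier result is that of Harder and Thompson \cite{HT},
who classify Lefschetz fibrations with closed fibers of genus one
and with the monodromy expected of a mirror.
Here neither the genus nor the monodromy is assumed.
We use Seidel's idea \cite{Se4} that the Fukaya category of the fiber
is a noncommutative anticanonical divisor,
and the classification of objects on a surface
by Haiden, Katzarkov and Kontsevich \cite{HKK}.
The recovery of curves and mapping classes from spherical objects
follows Auroux and Smith \cite{AS} and Opper \cite{Op}.
The proof shows first that the divisor is an honest one,
and then that it is a cycle,
because curves on a surface move only in families parametrized by $\bC^\times$.
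Nefness comes from the sign of the monodromy of a degenerating algebraic curve.

\section{Derived category of coherent sheaves}\label{sec:coh}

In this section $X$ is an orbifold of dimension two
with canonical bundle $\omega$.
All categories are enhanced and all functors are derived.
By \cite{BFN}, continuous endofunctors of $\QCoh X$
form the monoidal category $\QCoh(X\times X)$ under convolution,
and push-forward along the diagonal $\Delta$ is a monoidal functor.
For a non-zero section $s$ of $\omega^{-1}$,
let $\iota:D\to X$ be its divisor of zeros.

\begin{definition}
An object $F$ is {\em spherical} if $\Hom^*(F,F)\cong H^*(S^1;\bC)$.
Its {\em twist} is $T_F(G)=\Cone(\Hom^*(F,G)\otimes F\to G)$.
\end{definition}

\begin{proposition}\label{pr:algebra}
Let $\scT$ be an algebra in $\QCoh(X\times X)$
whose unit fits into an exact triangle
$\Delta_*\omega\to\Delta_*\scO_X\to\scT$ with non-zero first map.
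Then this map is $\Delta_*s$ for a section $s$ of $\omega^{-1}$,
and $\scT\cong\Delta_*\scO_D$ as an algebra.
\end{proposition}

\begin{proof}
Let $p:IX\to X$ be the inertia stack. By adjunction,
$$
 \Hom(\Delta_*\omega,\Delta_*\scO_X)
 =\Hom(\omega\otimes p_*\scO_{IX},\scO_X).
$$
The sheaf $p_*\scO_{IX}$ is the sum of $\scO_X$ and a torsion sheaf,
so this group is $H^0(\omega^{-1})$.
Hence $\scT\cong\Delta_*\scO_D$ compatibly with the units.
Every convolution power $\scT^{\otimes l}$, $l\ge1$,
lies in non-positive degrees and has $H^0=\scT$.
Since $\scT$ is a sheaf, the mapping spaces from $\scT^{\otimes l}$ to $\scT$
are discrete for all $l\ge0$.
An algebra structure is thus determined by its multiplication.
This factors through $H^0(\scT\otimes\scT)=\scT$,
where the unit axiom forces it to be the identity.
\end{proof}

From now on, assume that $D$ is non-empty and that
$X$ has a full exceptional collection $(E_1,\dots,E_N)$.
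For $j<l$, Serre duality gives $\Hom^*(E_j,E_l\otimes\omega)=0$, so that
\begin{equation}\label{eq:restriction}
 \Hom^*_X(E_j,E_l)\cong\Hom^*_D(\iota^*E_j,\iota^*E_l).
\end{equation}
The next statement is the usual factorization of a spherical twist.

\begin{proposition}\label{pr:serre}
For any $F\in\Perf D$ one has
$T_{\iota^*E_1}\cdots T_{\iota^*E_N}(F)\cong F\otimes\omega[2]$.
\end{proposition}

\begin{proof}
Let $G_j\to\iota_*F$ be the projection of $\iota_*F$
to $\langle E_j,\dots,E_N\rangle$ given by the right adjoint,
and put $F_j=\Cone(\iota^*G_j\to F)$, so that $F_{N+1}=F$.
The cone of $G_{j+1}\to G_j$ is $H\otimes E_j$, where
$H=\Hom^*(E_j,\Cone(G_{j+1}\to\iota_*F))$.
By \eqref{eq:restriction}, $H=\Hom^*(\iota^*E_j,F_{j+1})$.
Hence $F_j=T_{\iota^*E_j}F_{j+1}$.
Finally $F_1=\Cone(\iota^*\iota_*F\to F)=F(-D)[2]$.
\end{proof}

Let $\overline D\subset\overline X$ be the coarse spaces,
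and let $\rho:\widetilde X\to\overline X$ be the minimal resolution.

\begin{proposition}\label{pr:cycle}
Every line bundle on $D$ is spherical,
and $\Pic^0\overline D$ has dimension one.
If $\Pic^0\overline D\cong\bC^\times$, then $D$ is reduced,
$\widetilde X$ is rational, and the polar divisor of the two-form $1/s$
on $\widetilde X$ is an anticanonical cycle.
\end{proposition}

\begin{proof}
The group $\Pic X$ is a quotient of $K_0(X)=\bZ^N$, so $H^1(\scO_X)=0$.
Also $H^2(\scO_X)=H^0(\scO_X(-D))^\vee=0$.
The sequence $0\to\omega\to\scO_X\to\scO_D\to0$ now gives
$h^0(\scO_D)=h^1(\scO_D)=1$, and the first two assertions follow.

Consider a prime divisor of $X$ with generic stabilizer $\mu_r$,
along which $s$ vanishes to order $e$.
Invariance of $1/s$ in a local chart gives $e\equiv1$ modulo $r$,
and the pole of $1/s$ on $\overline X$ has order $1+(e-1)/r\ge0$.
Let $\widetilde D=-\mathrm{div}(1/s)$ on $\widetilde X$.
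Since $K_{\widetilde X}$ is $\rho$-nef and $\rho_*\widetilde D$ is effective,
$\widetilde D$ is effective by the negativity lemma.
For the same reason, an exceptional curve which meets $\widetilde D$
is contained in it.
Hence the connected curve $C=\rho^{-1}(\overline D)_{\mathrm{red}}$
satisfies $C\le\widetilde D$.
Quotient singularities are rational, so $H^1(\scO_{\widetilde X})=0$,
and $\widetilde X$ is rational by Castelnuovo's criterion.

Suppose that $\Pic^0\overline D\cong\bC^\times$.
The toric rank of the Jacobian of a curve is the first Betti number
of its graph of components and singular points \cite[\S9.2]{BLR}.
This graph has a loop for $\overline D$,
and also for $C$ because $\rho$ has connected fibers.
Thus $h^0(K_{\widetilde X}+C)=h^1(\scO_C)\ge1$.
As $K_{\widetilde X}+C\sim-(\widetilde D-C)$, we obtain $\widetilde D=C$.
In particular $e=1$ along each component of $D$, so $D$ is reduced.
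Now $h^1(\scO_C)=1$ and $\Pic^0C$ is a torus,
so $C$ is nodal with rational components.
Its dualizing sheaf is trivial, so it is a cycle.
\end{proof}

Assume that $D$ is reduced, with components $D_i$
having generic stabilizers $\mu_{r_i}$.
Over a general point $y$ of $\overline D_i$ lies a Cartier divisor
$\mathcal G_y\cong B\mu_{r_i}$ of $D$,
on which $\omega$ is a faithful character.
The sheaves
$$
 P_{y,l}=\scO_{\mathcal G_y}\otimes\omega^l,\qquad l\in\bZ/r_i,
$$
are spherical and mutually orthogonal.
If $\kappa$ is the inclusion of $\mathcal G_y$, then
\begin{equation}\label{eq:point}
 \prod_{l}T_{P_{y,l}}(F)=\Cone(\kappa_*\kappa^!F\to F)=F(\mathcal G_y).
\end{equation}

\section{Fukaya category}\label{sec:fuk}

Let $M$ be a compact connected exact symplectic surface
with non-empty boundary, and let $\eta$ be a nowhere zero vector field on $M$.
A closed curve can be graded if and only if
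its winding number relative to $\eta$ is zero,
and a grading determines an orientation.
By the Poincar\'e--Hopf theorem, the winding numbers of the boundary curves
of a subsurface add up to its Euler characteristic.
A simple closed curve of winding number zero is therefore non-zero in $H_1(M)$.
It has an exact representative in the completion of $M$,
unique up to Hamiltonian isotopy.
Let $\Fuk\,M$ be the Fukaya category of these graded curves,
with their non-trivial spin structures and with local systems of rank one,
and let $D^\pi\Fuk\,M$ be its split-closed derived category \cite{Se2}.

\begin{definition}
A {\em Lefschetz datum} is a sequence $V=(V_1,\dots,V_N)$
of objects of $\Fuk\,M$.
Let $\scB$ be the full subcategory on these objects.
The {\em directed Fukaya category} $\scA=\Fuk^\rightarrow V\subset\scB$
keeps the morphisms from $V_j$ to $V_l$ for $j<l$,
and the multiples of the identities.
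\end{definition}

A graded exact Lefschetz fibration with fiber $M$ gives such a datum,
and so does a Landau--Ginzburg surface.
We need three known results.
Write $I(\gamma,\gamma')$ for the minimal number of intersection points
of two closed curves, and $I(\gamma)$ for the minimal number of double points.

\begin{theorem}[{\cite[Theorem 4.3]{HKK}; see also \cite{LP2,OPS}}]
\label{th:hkk}
Every object of $D^\pi\Fuk\,M$ is a finite direct sum of objects $(\gamma,L)$,
where $\gamma$ is a primitive graded immersed closed curve
and $L$ is an indecomposable local system.
If $L$ and $L'$ have ranks $r$ and $r'$, then
$\Hom^*((\gamma,L),(\gamma',L'))$ has total dimension
\begin{equation}\label{eq:dim}
\begin{cases}
 rr'I(\gamma,\gamma') & \text{if $\gamma$ and $\gamma'$ are not homotopic,}\\
 2rr'I(\gamma)+\dim H^*(S^1;L^\vee\otimes L') & \text{if $\gamma=\gamma'$.}
\end{cases}
\end{equation}
\end{theorem}

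Here homotopy refers to unoriented curves.
The cited classification is applied in the partially wrapped category
with two stops on each boundary component.
That category has a full exceptional collection, so it is split-closed.
Arcs do not occur in Theorem \ref{th:hkk},
because compact objects are orthogonal to the small arcs around the stops.
By \eqref{eq:dim}, a spherical object is a graded simple closed curve $\gamma$
with a holonomy $\lambda\in\bC^\times$.
We denote it by $(\gamma,\lambda)$ and call $\gamma$ its {\em curve}.

\begin{theorem}[Seidel]\label{th:seidel}
\begin{enumerate}
\item The graded curve of $T_{(\gamma,\lambda)}(\gamma',\lambda')$
is $\tau_\gamma(\gamma')$, where $\tau_\gamma$ has the grading
which vanishes away from $\gamma$ {\rm\cite[\S17]{Se2}}.
\item The $\scA$-bimodule $\scB/\scA$ is quasi-isomorphic to $\scA^\vee[-1]$
{\rm\cite[\S12j]{Se2}, \cite[\S5]{Se3}}.
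\end{enumerate}
\end{theorem}

In part 1 one reduces to $\lambda=1$ by tensoring with a local system on $M$.

\begin{theorem}[Lekili and Polishchuk \cite{LP1}]\label{th:lp}
Give $\Sigma_k$ the constant vector field of the torus.
Then $D^\pi\Fuk\,\Sigma_k$ is equivalent to the category of perfect complexes
on a cycle of $k$ rational curves.
The curve $\alpha$ corresponds to the structure sheaf,
and $\beta_i$ to a smooth point of the $i$-th component.
\end{theorem}

For a graded simple closed curve $\gamma$,
the Floer complex with coefficients in the universal local system on $\gamma$
defines a functor
$$
 h_\gamma:D^\pi\Fuk\,M\longrightarrow\Perf\bC^\times,
$$
whose fiber at $\lambda$ is $\Hom^*((\gamma,\lambda),-)$.
A {\em family} over a variety $C$ is an object of
$D^\pi\Fuk\,M\otimes\Perf C$.

\begin{lemma}\label{lm:family}
In a family $(P_c)$ of spherical objects over a smooth connected variety $C$,
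the curve of $P_c$ does not depend on $c$,
and the holonomy is a morphism $C\to\bC^\times$.
\end{lemma}

\begin{proof}
Fix $\gamma$, and let $\scH$ be the perfect complex on $C\times\bC^\times$
obtained by applying $h_\gamma$.
Let $\Gamma$ be the set of $(c,\lambda)$ such that
$P_c$ is a shift of $(\gamma,\lambda)$.
For $(c_0,\lambda_0)\in\Gamma$, the restriction of $\scH$
to $\{c_0\}\times\bC^\times$ is a shift of the cone of $\lambda-\lambda_0$.
So near $(c_0,\lambda_0)$, the complex $\scH$ is a shift of the cone
of a function $g$ with $\partial g/\partial\lambda\ne0$,
and its support is \'etale over $C$.
If the curve of $P_c$ is not $\gamma$,
then by \eqref{eq:dim} the fiber of the support over $c$
is empty or all of $\bC^\times$.
Hence $\Gamma$ is open in the support.
The map $\Gamma\to C$ is \'etale and injective, so it is an open immersion.
As $\gamma$ varies, the images of these maps partition $C$.
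Since $C$ is connected, one of them is the whole of $C$.
\end{proof}

Let $-w_j$ be the winding number of the $j$-th boundary curve of $M$,
so that $\sum_jw_j=-\chi(M)$.

\begin{lemma}\label{lm:shift}
Let $\Phi$ be a product of twists along graded curves and their inverses.
Suppose that $\Phi$ is isotopic to $\prod_j\delta_j^{p_j}$ relative to $\partial M$.
Then for each $j$, $\Phi$ acts on graded closed curves
as the shift $[2w_jp_j]$.
\end{lemma}

\begin{proof}
The grading of $\Phi$ vanishes near $\partial M$.
Transport it along the isotopy to a grading of $\prod_j\delta_j^{p_j}$.
This map is the identity outside the collars, so there its grading is constant.
The image of an arc crossing the $j$-th collar turns $p_j$ times around it.
The constant is thus $2\varepsilon w_jp_j$ for a universal sign $\varepsilon$.
To find the sign, take $M=\Sigma_1$,
where $w_1=1$ and $\delta_1=(\tau_\alpha\tau_{\beta_1})^6$.
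On a nodal cubic, $T_\scO T_{\scO_y}$ acts by
$\scO\mapsto\scO_y\mapsto\scO(-y)[1]\mapsto\scO[1]$.
Hence $\varepsilon=1$.
\end{proof}

We can now extract a divisor from an abstract equivalence.

\begin{theorem}\label{th:divisor}
Suppose that $D^b\Fuk^\rightarrow V\cong D^b\coh X$
for an orbifold $X$ of dimension $n\ge2$,
and let $E_j$ correspond to $V_j$.
Then $n=2$. There are a reduced anticanonical divisor $D$
and a fully faithful functor
$$
 \Perf D\longrightarrow D^\pi\Fuk\,M,\qquad \iota^*E_j\longmapsto V_j,
$$
whose image is split-generated by the $V_j$.
The surface $\widetilde X$ is rational,
and $D$ induces an anticanonical cycle on it.
\end{theorem}

\begin{proof}
Identify $\scA$-modules with $\QCoh X$,
and let $R$ be extension of scalars from $\scA$ to $\scB$.
The bimodule $\scA^\vee$ gives the Serre functor.
By Theorem \ref{th:seidel}, the algebra $\scB$ in $\scA$-bimodules becomes
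an algebra $\scT$ in $\QCoh(X\times X)$ with an exact triangle
\begin{equation}\label{eq:triangle}
 \Delta_*\omega[n-2]\longrightarrow\Delta_*\scO_X\longrightarrow\scT.
\end{equation}
Let $X^\circ$ be the open set of points with trivial stabilizer.
For $x\in X^\circ$, the object $\scT(\scO_x)$ is the cone of a map
$\scO_x[n-2]\to\scO_x$.
By adjunction, the objects $R\scO_x$ are mutually orthogonal.

We claim that $R\scO_x=0$ for some $x\in X^\circ$.
Suppose not, and choose an indecomposable summand $(\gamma_x,L_x)$
of each $R\scO_x$.
Let $\lambda_x$ be the eigenvalue of $L_x$.
There are only countably many homotopy classes of curves.
Hence for some $\gamma$, the set $S=\{x\mid\gamma_x=\gamma\}$
is Zariski dense in $X^\circ$.
Orthogonality and \eqref{eq:dim} show that $\gamma$ is simple.
The functor $h_\gamma R$ has a perfect kernel,
whose support in $X^\circ\times\bC^\times$ is the closed set
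$$
 \Gamma=\{(x,\lambda)\mid\Hom^*((\gamma,\lambda),R\scO_x)\ne0\}.
$$
By \eqref{eq:dim}, an object is orthogonal to $(\gamma,\lambda_x)$
if and only if it is orthogonal to $(\gamma,L_x)$.
So for $x\in S$, the fiber of $\Gamma$ over $\lambda_x$
is the single point $(x,\lambda_x)$.
On the other hand, some irreducible component of $\Gamma$
contains these points for a dense set of $x$.
It has dimension at least $n$,
so its non-empty fibers over $\bC^\times$ have dimension at least $n-1>0$.
This contradiction proves the claim.

It follows that $n=2$ and that the first map in \eqref{eq:triangle} is non-zero.
By Proposition \ref{pr:algebra}, $\scT\cong\Delta_*\scO_D$ as an algebra.
Thus $\scB$-modules, which are $\scT$-modules in $\QCoh X$,
form the category $\QCoh D$, and $R=\iota^*$.
Passing to compact objects gives the required functor.
The divisor $D$ is non-empty since $\scB\ne0$.

The Poincar\'e bundle gives a family of spherical objects
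over $\Pic^0\overline D$, no two of which agree up to shift.
Lemma \ref{lm:family} yields an injective morphism
$\Pic^0\overline D\to\bC^\times$.
So this one-dimensional group is neither an elliptic curve nor the additive group,
and Proposition \ref{pr:cycle} applies.
\end{proof}

We keep the notation of Theorem \ref{th:divisor}.
By Lemma \ref{lm:family}, the curve $\beta_{i,l}$ of $P_{y,l}$
does not depend on the general point $y\in\overline D_i$.

\begin{proposition}\label{pr:curves}
The curves $\beta_{i,l}$ are non-separating, pairwise non-isotopic,
and can be made disjoint.
\end{proposition}

\begin{proof}
Since $\Hom^*(\omega^l|_D,P_{y,l})$ has dimension one,
$\beta_{i,l}$ meets some simple closed curve exactly once.
The holonomy of $P_{y,l}$ is an injective algebraic function of $y$,
so it omits only finitely many values.
If two of the curves were isotopic, two of the objects $P_{y,l}$
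from different families would therefore agree up to shift.
But they are orthogonal.
Disjointness follows from orthogonality and \eqref{eq:dim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
Here $X=\widetilde X$, so $D=D_1+\dots+D_k$ is an anticanonical cycle.
Let $\alpha$ be the curve of $\scO_D$, and write $\beta_i$ for $\beta_{i,0}$.
By \eqref{eq:point} and Theorem \ref{th:seidel},
a line bundle $L$ on $D$ has the graded curve
\begin{equation}\label{eq:line}
 \prod_i\tau_{\beta_i}^{\deg L|_{D_i}}(\alpha).
\end{equation}
Since $I(\alpha,\beta_i)=1$, a regular neighborhood $\Sigma$ of
$\alpha\cup\bigcup_i\beta_i$ is a torus with $k$ holes.
None of its boundary curves bounds a disk in $M$.
For $k\ge2$ this follows from Proposition \ref{pr:curves},
and for $k=1$ from $\partial M\ne\emptyset$.
Hence $\Fuk\,\Sigma$ is a full subcategory of $\Fuk\,M$.
The curves $\alpha$ and $\beta_i$ generate $H_1(\Sigma)$,
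so $\eta|_\Sigma$ is homotopic to the constant vector field.
The sheaf $\scO_D$ and one point $y_i$ on each component
generate all powers of the ample line bundle $\scO_D(\sum y_i)$,
so they split-generate $\Perf D$.
Thus each $V_j$ lies in $D^\pi\Fuk\,\Sigma$,
and by Theorem \ref{th:hkk} its curve is isotopic into $\Sigma$.

The cyclic order of the $\beta_i$ along $\alpha$
agrees with that of the $D_i$ up to reversal.
This needs proof only for $k\ge4$.
Take $L$ of degree $1$ on $D_i$ and $D_{i'}$
and of degree $-1$ on the other components.
Then $\dim H^*(D,L)$ equals $k-2$ if $D_i$ meets $D_{i'}$, and $k-4$ otherwise.
This dimension is the intersection number of $\alpha$
with the curve \eqref{eq:line}.
By Theorem \ref{th:lp}, the same number is $k-2$
exactly when $\beta_i$ and $\beta_{i'}$ are consecutive.
So we may identify $\Sigma$ with $\Sigma_k$.

Put $\Phi=\tau_{V_1}\cdots\tau_{V_N}\prod_i\tau_{\beta_i}^{-K_X\cdot D_i}$.
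By Proposition \ref{pr:serre} and \eqref{eq:line},
it sends $\alpha$ to $\alpha[2]$ and $\beta_i$ to $\beta_i[2]$.
It thus preserves these curves with their orientations,
and by the Alexander method \cite[\S2.3]{FM} it equals $\prod_j\delta_j^{p_j}$.
All $w_j$ equal $1$ on $\Sigma_k$, so Lemma \ref{lm:shift} gives $p_j=1$.
This proves part 1.

By \eqref{eq:restriction}, $\iota^*$ takes mutations to twists,
hence to Hurwitz moves of the curves.
On a del Pezzo surface, any two full exceptional collections
are related by mutations and shifts \cite{KO}.
Part 2 now follows from \eqref{eq:line}.
\end{proof}

Conversely, every anticanonical cycle on a rational surface
arises from a Lefschetz datum, by the argument of \cite{HK}.
The restrictions to $D$ of the members of a full exceptional collection
are spherical.
By Theorems \ref{th:lp} and \ref{th:hkk},
they form a Lefschetz datum on $\Sigma_k$.
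Its derived directed category is $D^b\coh X$ by \eqref{eq:restriction}.

\section{Landau--Ginzburg surfaces}\label{sec:lg}

Let $(Z,W)$ be a mirror of an orbifold $X$ of dimension at least two.
We may assume that $0$ is a regular value,
and we identify the interior of $M$ with $W^{-1}(0)$.
Put $\varphi=\tau_{V_1}\cdots\tau_{V_N}$.
Let $\mathrm{Mod}$ be the mapping class group of
the punctured curve $W^{-1}(0)$, in which boundary twists are trivial.
By Proposition \ref{pr:curves} this curve has positive genus.

\begin{proposition}\label{pr:multitwist}
Every essential non-peripheral simple closed curve in $M$ meets some $V_j$.
For sufficiently divisible $m>0$, one has
\begin{equation}\label{eq:multitwist}
 \varphi^m\prod_{i,l}\tau_{\beta_{i,l}}^{n_i}=1\quad\text{in }\mathrm{Mod},
\end{equation}
where $n_i$ is the degree of $\omega^{-m}$ on $\overline D_i$.
The left hand side sends the graded curve of $\scO_D$ to its shift by $2m$.
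\end{proposition}

\begin{proof}
The $V_j$ split-generate $\Perf D$,
so they are not all orthogonal to $P_{y,0}$.
In particular they are not all peripheral,
and the monodromy group of $W$ is infinite.
By Shiga's theorem \cite{Sh}, the monodromy group of
a non-isotrivial holomorphic family of punctured curves
over an algebraic curve preserves no essential non-peripheral multicurve.
This gives the first assertion.
It implies that the subgroup $G\subset\mathrm{Mod}$
fixing the isotopy class of every $V_j$ is finite.

Choose $m$ so that $\omega^m$ descends to $\overline D$.
Write $\omega^{-m}$ as the line bundle of a divisor supported at general points,
and put $\psi=\prod\tau_{\beta_{i,l}}^{-n_i}$.
By Proposition \ref{pr:serre} and \eqref{eq:point}, we have
$\varphi^m(\gamma)=\psi(\gamma)[2m]$
for the graded curve $\gamma$ of any spherical object of $\Perf D$.
Hence $\psi^{-q}\varphi^{mq}\in G$ for all $q$.
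Two of these elements coincide, so $\varphi^{mq}=\psi^q$ for some $q>0$.
Replace $m$ by $mq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:orbifold}]
Pull $\overline Z\to\bC$ back along $u\mapsto u^m$,
with $m$ sufficiently divisible.
By stable reduction, the resulting family of pointed curves extends to
$\scC'\to\bP^1$ with a stable fiber at infinity.
Let $\scC$ be the minimal resolution of $\scC'$,
with fibers $F_u$ and disjoint sections $S_j$.
It is a Lefschetz fibration whose vanishing cycles over $\bC$
are $m$ copies of $V$. Hence
\begin{equation}\label{eq:stable}
 \varphi^m\prod_c\tau_c^{e_c}=\prod_j\delta_j^{p_j},\qquad p_j=-S_j^2.
\end{equation}
Here $e_c>0$, and $c$ runs over the vanishing cycles of the stable fiber,
which are disjoint, non-peripheral and pairwise non-isotopic.

A multitwist determines its curves and exponents \cite[\S3.3]{FM}.
Comparing \eqref{eq:stable} with \eqref{eq:multitwist},
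and using Proposition \ref{pr:curves}, we find that all $n_i\ge0$.
So the effective divisor $D\in|-K_X|$ has non-negative degree
on each of its components, and $-K_X$ is nef.
We also find that every $c$ is one of the $\beta_{i,l}$, with $e_c=n_i$.
In particular $c$ is non-separating and has winding number zero.

Lemma \ref{lm:shift} and Proposition \ref{pr:multitwist} now give $w_jp_j=m$.
A product of right Dehn twists moves no arc to the left \cite{HKM},
so $p_j\ge0$. Therefore $p_j>0$ and $w_j>0$. Consider the line bundle
$$
 L=\omega_{\scC/\bP^1}\Bigl(-\sum_j(w_j-1)S_j\Bigr).
$$
The vanishing cycles have winding number zero, so the trivialization
of $T^*M$ dual to $\eta$ extends to a topological trivialization of
$\omega_{\scC/\bP^1}$ away from $F_\infty\cup\bigcup_j S_j$.
It has index $w_j-1$ around $S_j$, and $S_j\setminus F_\infty$ is contractible.
Thus $L$ is topologically trivial on $\scC\setminus F_\infty$,
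and $c_1(L)$ is a combination of components of $F_\infty$.
Each such component corresponds to a subsurface $M'\subset M$,
and the degree of $L$ on it is
$$
 -\chi(M')-\sum_{j}w_j,
$$
the sum being over the boundary curves of $M$ that lie in $M'$.
This is zero by the Poincar\'e--Hopf theorem,
since the other boundary curves of $M'$ have winding number zero.
By Zariski's lemma, $c_1(L)$ is a multiple of the fiber class.
As $L\cdot S_j=w_jp_j=m$, we conclude that $L\equiv mF_0$.

The group $\mu_m$ acts on $\scC'$.
The quotient $q:\scC'\to Y'$ is a normal projective compactification of $Z$.
Let $B$ be its reduced boundary, and put $\overline S_j=q(S_j)$.
In codimension one, $q$ ramifies only along $F_0$ and $F_\infty$, so
\begin{align*}
 q^*(K_{Y'}+B)&=K_{\scC'}+F_\infty+\sum_jS_j-(m-1)F_0\\
 &\equiv K_{\scC'/\bP^1}+\sum_jS_j-mF_0\equiv\sum_jw_jS_j.
\end{align*}
The pair $(\scC',F_\infty+\sum S_j)$ is log canonical,
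hence so is $(Y',B)$ \cite[Proposition 5.20]{KM}.
The curves $\overline S_j$ are disjoint, have negative self-intersection,
and are $(K_{Y'}+B)$-negative.
Contracting them gives a projective log canonical pair $(Y,F)$
with $K_Y+F\equiv0$.
Each $\overline S_j$ meets the fiber at infinity,
so $F$ is the image of that fiber and $Y\setminus F=Z$.
The remaining assertions are in Theorem \ref{th:divisor}.
\end{proof}

To obtain the sufficiency in Theorem \ref{th:main},
we show that the Lefschetz data at the end of Section \ref{sec:fuk}
can be chosen algebraic when $D$ is nef.

\begin{proposition}\label{pr:existence}
A rational surface $X$ with a nef anticanonical cycle $D$
has a mirror Landau--Ginzburg surface.
\end{proposition}

\begin{proof}
Put $d_i=-K_X\cdot D_i\ge0$ and $d=\sum d_i=K_X^2$.
Since $-K_X$ is nef, $X$ is $\bF_0$, $\bF_2$,
or an iterated blow-up of $\bP^2$ at $9-d$ points.
Choose a full exceptional collection with the same ranks
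and anticanonical degrees as the standard one on $\bP^1\times\bP^1$,
or on the blow-up of $\bP^2$ at distinct points.
Let $V$ be the associated Lefschetz datum on $\Sigma_k$.
Relation \eqref{eq:monodromy} reads
$$
 \tau_{V_1}\cdots\tau_{V_N}\prod_i\tau_{\beta_i}^{d_i}=\delta_1\cdots\delta_k.
$$
It defines a smooth genus one Lefschetz fibration $\pi:Y\to\bP^1$
with disjoint sections $S_1,\dots,S_k$ of square $-1$.
We place the $d$ nodes given by the $\beta_i$ in the fiber $F_\infty$.

On the closed torus, the curve $V_j$ is determined by
the rank and the degree of $E_j$.
For $d\ge1$, these are the vanishing cycles of a rational elliptic surface
with a fiber $I_d$ at infinity and $12-d$ nodal fibers;
see \cite[\S3]{AKO2} and \cite{Se1}, or \cite{HT}.
For $d=0$ the same holds by Moishezon's classification \cite{Mo}.
A genus one Lefschetz fibration with a section is determined by
its vanishing cycles.
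So we may identify $\pi$ with this holomorphic fibration,
with complex structure $J_1$. The $S_j$ are then only smooth sections.

Modify $J_1$ near the sections to an almost complex structure $J_0$
for which $\pi$ and all $S_j$ are holomorphic,
and which agrees with $J_1$ along the fibers.
Then $J_t=(1-t)J_0+tJ_1$ is a path of almost complex structures
making $\pi$ holomorphic.
They are all tamed by a K\"ahler form plus a large multiple of an area form
of the base.

We use the standard theory of holomorphic spheres \cite{MS}.
Since $-K_Y$ is the fiber class, every section has square $-1$.
Holomorphic sections are therefore regular and unique in their classes.
A Gromov limit in the class of $S_j$ has the form $S+A$,
with $S$ a section and $A$ an effective divisor contained in fibers.
From $S_j^2=S^2$ we get $2S\cdot A+A^2=0$, and so
$$
 0\le S_j\cdot A=S\cdot A+A^2=A^2/2.
$$
By Zariski's lemma, $A$ is a sum of whole fibers.
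Then $S\cdot A=-A^2/2=0$ forces $A=0$.
Hence each $S_j$ continues to a smooth path of $J_t$-holomorphic sections,
$0\le t\le1$.
These remain disjoint by positivity of intersections.
So we may assume that the $S_j$ are holomorphic for $J_1$,
without changing the vanishing cycles in $\Sigma_k$.

The divisor $F_\infty\cup\bigcup_jS_j$ is connected, meets every curve,
and supports a divisor of positive square.
Its complement $Z$ is therefore affine,
and $(Z,\pi)$ is a Landau--Ginzburg surface with Lefschetz datum $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part 1 follows from Theorems \ref{th:exact} and \ref{th:orbifold}
and Proposition \ref{pr:existence}.

Let $(Z,W)$ be any mirror, and take $D$ and $\Sigma_k\subset M$
from Theorem \ref{th:exact}.
The boundary curves of $\Sigma_k$ miss every $V_j$,
so they are peripheral by Proposition \ref{pr:multitwist}.
Thus $M=\Sigma_k$ up to collars,
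and $\overline Z\to\bC$ is an elliptic fibration.
The $V_j$ have winding number zero for the constant vector field,
so they are non-separating and the $N$ singular fibers have type $I_1$.
Let $Y\to\bP^1$ be the relatively minimal completion.
By \eqref{eq:monodromy}, the monodromy around infinity
is the $d$-th power of a Dehn twist, so $F_\infty$ has type $I_d$.
Noether's formula on $X$ gives $\chi(Y)=N+d=12$, so $Y$ is rational.
If two of the removed sections met on $F_\infty$,
the stable fiber in the proof of Theorem \ref{th:orbifold}
would have a rational tail.
One of the curves $c$ would then be separating, which we have excluded.
This proves part 2.

Finally let $Z=(\bC^\times)^2$.
Then $0=\chi(Z)=N-k=\chi(X\setminus D)$.
A rational surface with an anticanonical cycle whose complement
has Euler number zero is a toric pair \cite[\S2]{Fr}.
Hence $(X,D)$ is toric, and $d>0$.
Blow down the $k$ sections of $Y$ to obtain a pair $(Y_0,F)$.
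Its complement is $Z$, so it is toric for the same reason.
The closures of the fibers of $W$ belong to $|F|=|-K_{Y_0}|$,
and they meet $F$ transversally at $k$ smooth points.
So $-K_{Y_0}$ is nef, and the Newton polygon $P$ of $W$
is the anticanonical polygon of $Y_0$, which is reflexive.
Transversality says that the edge polynomials of $W$ have simple roots.

By \eqref{eq:monodromy}, exactly $d_i=D_i^2+2$ nodes of $F$
have vanishing cycle $\beta_i$.
Thus $(d_i)$ is the cyclic sequence of the numbers of nodes of $F$
between consecutive base points.
The base points correspond to the primitive segments of $\partial P$.
Between two segments meeting at a lattice point $v$, the number of nodes
is the lattice length of the face of the polar polygon dual to $v$.
This length is $D_v^2+2$ on the toric surface
whose rays are spanned by the lattice points of $\partial P$.
A smooth projective toric surface is determined by
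its cycle of self-intersection numbers, so this surface is $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKO1} D. Auroux, L. Katzarkov and D. Orlov,
Mirror symmetry for weighted projective planes and their noncommutative
deformations, {\em Ann. of Math.} 167 (2008).

\bibitem{AKO2} D. Auroux, L. Katzarkov and D. Orlov,
Mirror symmetry for del Pezzo surfaces: vanishing cycles and coherent sheaves,
{\em Invent. Math.} 166 (2006).

\bibitem{AS} D. Auroux and I. Smith,
Fukaya categories of surfaces, spherical objects, and mapping class groups,
{\em Forum Math. Sigma} 9 (2021).

\bibitem{BFN} D. Ben-Zvi, J. Francis and D. Nadler,
Integral transforms and Drinfeld centers in derived algebraic geometry,
{\em J. Amer. Math. Soc.} 23 (2010).

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud,
{\em N\'eron Models}, Springer, 1990.

\bibitem{FM} B. Farb and D. Margalit,
{\em A Primer on Mapping Class Groups}, Princeton Univ. Press, 2012.

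\bibitem{Fr} R. Friedman,
On the geometry of anticanonical pairs, arXiv:1502.02560.

\bibitem{Gi} A. Givental,
Homological geometry and mirror symmetry, {\em Proc. ICM Z\"urich 1994}.

\bibitem{HK} P. Hacking and A. Keating,
Homological mirror symmetry for log Calabi--Yau surfaces,
with an appendix by W. Lutz, {\em Geom. Topol.} 26 (2022).

\bibitem{HKK} F. Haiden, L. Katzarkov and M. Kontsevich,
Flat surfaces and stability structures, {\em Publ. Math. IH\'ES} 126 (2017).

\bibitem{HT} A. Harder and A. Thompson,
Pseudolattices, del Pezzo surfaces, and Lefschetz fibrations,
{\em Trans. Amer. Math. Soc.} 373 (2020).

\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c,
Right-veering diffeomorphisms of compact surfaces with boundary,
{\em Invent. Math.} 169 (2007).

\bibitem{HV} K. Hori and C. Vafa,
Mirror symmetry, arXiv:hep-th/0002222.

\bibitem{KM} J. Koll\'ar and S. Mori,
{\em Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.

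\bibitem{Ko} M. Kontsevich,
Homological algebra of mirror symmetry, {\em Proc. ICM Z\"urich 1994}.

\bibitem{KO} S. Kuleshov and D. Orlov,
Exceptional sheaves on del Pezzo surfaces,
{\em Russian Acad. Sci. Izv. Math.} 44 (1995).

\bibitem{LP1} Y. Lekili and A. Polishchuk,
Arithmetic mirror symmetry for genus 1 curves with $n$ marked points,
{\em Selecta Math.} 23 (2017).

\bibitem{LP2} Y. Lekili and A. Polishchuk,
Derived equivalences of gentle algebras via Fukaya categories,
{\em Math. Ann.} 376 (2020).

\bibitem{MS} D. McDuff and D. Salamon,
{\em $J$-holomorphic Curves and Symplectic Topology}, 2nd ed., AMS, 2012.

\bibitem{Mo} B. Moishezon,
{\em Complex Surfaces and Connected Sums of Complex Projective Planes},
Lecture Notes in Math. 603, Springer, 1977.

\bibitem{Op} S. Opper,
Spherical objects, transitivity and auto-equivalences of Kodaira cycles
via gentle algebras, arXiv:2011.08288.

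\bibitem{OPS} S. Opper, P.-G. Plamondon and S. Schroll,
A geometric model for the derived category of gentle algebras,
arXiv:1801.09659.

\bibitem{Se1} P. Seidel,
More about vanishing cycles and mutation,
in {\em Symplectic Geometry and Mirror Symmetry}, World Scientific, 2001.

\bibitem{Se2} P. Seidel,
{\em Fukaya Categories and Picard--Lefschetz Theory}, EMS, 2008.

\bibitem{Se3} P. Seidel,
Suspending Lefschetz fibrations, with an application to local mirror symmetry,
{\em Comm. Math. Phys.} 297 (2010).

\bibitem{Se4} P. Seidel,
Fukaya $A_\infty$-structures associated to Lefschetz fibrations. II,
arXiv:1404.1352.

\bibitem{Sh} H. Shiga,
On monodromies of holomorphic families of Riemann surfaces and modular
transformations, {\em Math. Proc. Cambridge Philos. Soc.} 122 (1997).

\bibitem{Si} B. Simeonov,
Homological mirror symmetry for orbifold log Calabi--Yau surfaces,
arXiv:2602.04866.

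\bibitem{Ue} K. Ueda,
Homological mirror symmetry for toric del Pezzo surfaces,
{\em Comm. Math. Phys.} 264 (2006).

\end{thebibliography}

\end{document}
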